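\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\symb}{\mathsf{s}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
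\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Minimal models of arbitrary Courant algebroids]{Minimal models and the standard cohomology of arbitrary Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Courant algebroid $E$, with no condition on the rank of its anchor $\rho$, has a minimal model. This is a sheaf of dg algebras that computes the standard cohomology and whose stalk at each point $x$ is freely generated by $\ker\rho_x$ and $\coker\rho_x$. Along each locus of constant rank it is the germ of a $2$-shifted derived Poisson manifold, unique up to isomorphism. Globally, the model is unique if and only if $E$ is regular, and it is then the one found by Cai, Chen and Xiang. The associated spectral sequence degenerates at sheet $\lceil n/2\rceil$, where $n=\max_x\dim\ker\rho_x$, and this bound is optimal for every $n\geqslant3$. We give applications to Courant algebroids with split base and to logarithmic Courant algebroids.
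\end{abstract}

\maketitle

\noindent{\it Keywords:} Courant algebroid, standard cohomology, minimal model, derived Poisson algebra, spectral sequence.

\noindent{\it MSC(2020):} primary 58A50; secondary 53D17, 16E45, 17B63, 18G40.

\tableofcontents

\section{Introduction}

The purpose of this paper is to construct a minimal model for every Courant algebroid, regular or not, and to find the sheet at which its spectral sequence degenerates.

Courant algebroids were defined by Liu, Weinstein and Xu \cite{LWX}. By the work of \v{S}evera and Roytenberg \cite{Sev,Roy}, a Courant algebroid $(E,g,\rho,\circ)$ over $M$ amounts to a symplectic dg manifold $\mathscr E$ of degree $2$. The cohomology of the functions on $\mathscr E$ is the \emph{standard cohomology} $H^\bullet_{\st}(E)$, which controls the deformations of $E$. Sti\'enon and Xu \cite{SX} singled out a much smaller subcomplex, the naive complex, and conjectured that it has the same cohomology when $\rho$ is onto. Ginot and Gr\"utzmann \cite{GG} proved this. They also defined a spectral sequence converging to $H^\bullet_{\st}(E)$ and identified its first sheets when $E$ has split base.

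The closest earlier result is due to Cai, Chen and Xiang \cite{CCX}. Suppose that $E$ is \emph{regular}, that is, $\rho$ has constant rank. Let $A_E=(\ker\rho)^*$ be the ample Lie algebroid and $B=TM/\rho(E)$. They contracted the standard complex onto the functions on a dg manifold $\cM_E=A_E[1]\oplus B^*[2]$, the minimal model, and proved that $\cM_E$ is unique up to isomorphism. From it they obtained a $2$-shifted derived Poisson structure and a spectral sequence $H^k_{\CE}(A_E;\Sym^lB)\Rightarrow H^{k+2l}_{\st}(E)$. Their construction starts from a dissection \cite{CSX}, which exists only in the regular case. This excludes, for instance, the double of a Lie algebra action whose orbits vary in dimension.

Our main result, Theorem~\ref{thm:main}, removes the regularity assumption. \emph{Every Courant algebroid has a minimal model, and every minimal model computes the standard cohomology.} The model is a sheaf of dg algebras on $M$ with stalks
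\[
C^\infty_{M,x}\otimes\wedge^\bullet(\ker\rho_x)\otimes\Sym^\bullet(\coker\rho_x),
\]
and the linear part of its differential vanishes at every point. Along each locus where $\rho$ has a given rank, it is the germ of a $2$-shifted derived Poisson manifold, unique up to isomorphism. One would like the whole model to be unique as well, or to be a dg manifold. We show that each of these two properties is equivalent to regularity.

The construction has two steps. First, any bundle map $\sigma\colon TM\to E$ with $\sigma\rho\sigma=\sigma$ determines a contraction of the standard complex, with no further choices (Theorem~\ref{thm:contraction}). Second, spectral subbundles of $\rho^\dagger\rho$, for auxiliary Euclidean metrics, give such a map near each locus of constant rank. The resulting subalgebras do not glue. The complementary acyclic ideals do glue, because they grow with the rank, and we take the quotient.

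We also settle three questions that \cite{CCX} leaves open in the regular case. The contraction of \cite{CCX} is independent of all choices up to isomorphism, and so is the derived Poisson structure, as conjectured there (Corollary~\ref{cor:regular}). The third question asks at which sheet the spectral sequence degenerates. We extend the spectral sequence to all Courant algebroids. Its differential $d_r$ vanishes for degree reasons when $2r+1>n=\max_x\dim\ker\rho_x$ (Theorem~\ref{thm:ss}). Nothing better holds: for every $n\geqslant3$ there is a regular Courant algebroid over a closed manifold with $d_r\neq0$ whenever $3\leqslant2r+1\leqslant n$ (Theorem~\ref{thm:sharp}).

We give two applications. For generalized exact Courant algebroids with split base and $r\geqslant2$, the least dimension of the leaves for which $d_r$ can be nonzero is exactly $2r+3$ (Theorem~\ref{thm:split}). Hence the degeneration asserted in \cite[Theorem 4.12]{GG} is false. A gap in its proof was pointed out in \cite[Remark 5.2]{CCX}. Next, we extend the isomorphism between naive and standard cohomology to nonresonant Courant algebroids whose anchor degenerates logarithmically along a hypersurface (Theorem~\ref{thm:log}).

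Several ideas used here come from elsewhere. Removing contractible pairs from a free dg algebra goes back to Sullivan \cite{Sul}; see also \cite[Section 4.5]{Kon}. Pym and Safronov \cite{PS} transfer $L_\infty$-algebroid structures along quasi-isomorphisms of complexes of vector bundles, which yields models that are minimal at one chosen point. Minimality at a point also appears in \cite{LLS}. The new feature here is a single global object that is minimal at all points. Its nested charts resemble those of a Kuranishi structure \cite{FO}. For derived Poisson algebras we rely on Bandiera, Chen, Sti\'enon and Xu \cite{BCSX}. Our examples are suggested by the Massey products in twisted cohomology found by Atiyah and Segal \cite{AS}, and by the link between Massey products and Jordan blocks of monodromy \cite{FGM,Paj}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:contraction} we construct the contractions and compare them. Section~\ref{sec:minimal} treats minimal models and the spectral sequence, and Section~\ref{sec:applications} contains the applications. Two proofs are deferred to the appendices.

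\section{Preliminaries}\label{sec:prelim}

\subsection{The standard complex}
Let $(E,g,\rho,\circ)$ be a Courant algebroid over a connected manifold $M$. We follow the conventions of \cite{CCX}, and we use the same letter for a vector bundle and its sheaf of sections. A subscript $x$ denotes the fibre of a vector bundle, or the stalk of a sheaf written with a calligraphic letter.

Let $\cO$ be the sheaf of functions on $\mathscr E$. It carries a Poisson bracket of degree $-2$ and the differential $Q=\{\Theta,-\}$, where $\Theta$ is the generating Hamiltonian. By definition $H^\bullet_{\st}(E)=H^\bullet(\cO(M),Q)$. We need the following facts from \cite{Roy}. One has $\cO^0=C^\infty_M$, $\cO^1=E$, and an exact sequence
\[
0\to\wedge^2E\to\cO^2\xrightarrow{\ \symb\ }TM\to0,\qquad\symb(D)f=\{D,f\}.
\]
Locally, $\cO$ is freely generated over $C^\infty_M$ by any frame of $E$ together with any sections of $\cO^2$ whose symbols $\symb(D)$ form a frame of $TM$. Moreover,
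\begin{equation}\label{eq:derived}
\symb(Qe)=\rho(e),\qquad\{Qe,e'\}=e\circ e',\qquad\symb\{D,D'\}=[\symb D,\symb D'].
\end{equation}
The \emph{naive complex} consists of the sections of $\wedge^\bullet E$ lying pointwise in $\wedge^\bullet\ker\rho$.

Sheaves of $C^\infty_M$-modules are fine. Taking sections over an open set is therefore an exact functor on them, whether or not they are locally free.

\subsection{The regular case}\label{sec:regular}
Let $E$ be regular, $F=\rho(E)$ and $B=TM/F$. Following \cite{CCX}, choose a dissection $\Psi\colon F^*\oplus\mathcal G\oplus F\to E$, a splitting $j\colon B\to TM$ and a compatible metric connection $\nabla$, with torsion $C_\nabla\in\Gamma(\wedge^3\ker\rho)$. Put
\[
C^{k,l}=C^k(A_E;\Sym^lB)=\Gamma(\wedge^k\ker\rho\otimes\Sym^lB),
\]
placed in degree $k+2l$. By \cite[Lemma 4.3]{CCX}, the choices make $\bigoplus C^{k,l}$ a dg subalgebra of $\cO(M)$, on which $Q=d_{\CE}+d_T$. Here $d_{\CE}\colon C^{k,l}\to C^{k+1,l}$ comes from the Bott connection, and $d_T\colon C^{k,l}\to C^{k+3,l-1}$ is a derivation vanishing on $C^{\bullet,0}$. This subalgebra is $C^\infty(\cM_E)$. The remaining generators of $\cO$ are $y[-1]=\Psi(y)$ and $y[-2]$, for $y\in\Gamma(F)$. By \cite[Lemma 3.21]{CCX},
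\begin{equation}\label{eq:Qy}
Q(y[-1])-y[-2]-\iota_yC_\nabla\in\Gamma(F^*[-1]\otimes F[-1]).
\end{equation}

One calls $E$ \emph{generalized exact} if $\mathcal G=0$, so that $A_E=F$. Such an $E$ is given by a leafwise closed form $C\in\Gamma(\wedge^3F^*)$. Every such form occurs, and cohomologous forms give isomorphic Courant algebroids \cite{GG}. By \cite[Section 5.2]{CCX},
\begin{equation}\label{eq:dT}
d_T(b)=-\nabla_{j(b)}C,\qquad\text{where }\nabla_{j(b)}y=\pr_F[j(b),y]\text{ for }y\in\Gamma(F).
\end{equation}

\subsection{Contractions and derived Poisson algebras}\label{sec:transfer}
A \emph{contraction} of a commutative dg algebra $A$ onto another one $A_0$ consists of cochain maps $\phi\colon A\to A_0$ and $\psi\colon A_0\to A$ and a map $h\colon A\to A$ of degree $-1$ with
\[
\phi\psi=\id,\qquad Qh+hQ=\psi\phi-\id,\qquad\phi h=0,\quad h\psi=0,\quad h^2=0.
\]
We call it \emph{multiplicative} if $\phi$ and $\psi$ are algebra morphisms and $\ker h$ is a subalgebra. In that case $h$ and $\phi$ annihilate all products $h(a)h(a')$ and $h(a)\psi(x)$, so the contraction is semifull \cite[Remark 2.13]{BCSX}.

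A \emph{derived Poisson algebra} of degree $-2$ is a graded commutative algebra $A$ with an $L_\infty$-structure $(\lambda_n)_{n\geqslant1}$ on $A[2]$ whose brackets are derivations in each argument. A morphism is an $L_\infty$-morphism $(f_n)_{n\geqslant1}$ satisfying, with Koszul signs,
\begin{equation}\label{eq:morphism}
f_{n+1}(x_1,\dots,x_n,yz)=\sum_{P\sqcup P'=\{1,\dots,n\}}\pm f_{|P|+1}(x_P,y)\,f_{|P'|+1}(x_{P'},z).
\end{equation}
By \cite[Theorem 2.16]{BCSX}, homotopy transfer of a dg Poisson algebra along a semifull contraction gives a derived Poisson algebra. Its bracket $\lambda_1$ is the differential of $A_0$. For $n\geqslant2$, $\lambda_n$ is the usual sum over binary trees, with $\psi$ on the leaves, $\{-,-\}$ at the vertices, $h$ on the inner edges and $\phi$ at the root.

\section{Contractions from outer inverses of the anchor}\label{sec:contraction}

\subsection{The contraction theorem}
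Let $\tau\colon TM\to E$ be a bundle map over an open set $U$. There is a unique derivation $\kappa_\tau$ of $\cO|_U$ of degree $-1$ that vanishes on $\cO^0$ and $\cO^1$ and equals $\tau\circ\symb$ on $\cO^2$. Put
\[
\sN_\tau=Q\kappa_\tau+\kappa_\tau Q.
\]

\begin{defn}
An \textbf{outer inverse} of $\rho$ over $U$ is a bundle map $\sigma\colon TM|_U\to E|_U$ with $\sigma\rho\sigma=\sigma$. It is \textbf{minimal at} $x$ if $\rk\sigma_x=\rk\rho_x$.
\end{defn}

The maps $\sigma\rho$ and $\rho\sigma$ are projections. So over $U$ we have
\[
E=S\oplus K,\quad TM=F\oplus B,\qquad S=\im\sigma,\quad K=\ker\sigma\rho,\quad F=\rho(S),\quad B=\ker\sigma,
\]
and $\rho(K)\subseteq B$. Conversely, subbundles $S$ and $B$ for which $\rho\colon S\to TM/B$ is invertible determine an outer inverse. Minimality at $x$ means that $K_x=\ker\rho_x$, or equivalently that $F_x=\im\rho_x$.

\begin{thm}\label{thm:contraction}
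Let $\sigma$ be an outer inverse over $U$. Put $\cO_\sigma=\ker\sN_\sigma$, and let $\cI_\sigma$ be the ideal generated by $S$ and $QS$.
\begin{enumerate}
\item One has $\cO|_U=\cO_\sigma\oplus\cI_\sigma$. The map $\sN_\sigma$ is invertible on $\cI_\sigma$, and $\im\kappa_\sigma\subseteq\cI_\sigma$.
\item $\cO_\sigma$ is the sheaf of functions on a dg manifold with underlying graded manifold $K^*[1]\oplus B^*[2]$. The linear part of its differential is $\rho\colon K\to B$.
\item The projection $\phi_\sigma$, the inclusion $\psi_\sigma$ and $h_\sigma=-\sN_\sigma^{-1}\kappa_\sigma$ form a $C^\infty$-linear multiplicative contraction of $\cO|_U$ onto $\cO_\sigma$.
\end{enumerate}
\end{thm}

The proof uses the following identities.

\begin{lem}\label{lem:cartan}
For all bundle maps $\tau,\sigma\colon TM\to E$, the map $\sN_\tau$ is a $C^\infty$-linear derivation commuting with $Q$ and $\kappa_\tau$, and
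\[
\kappa_\tau^2=0,\qquad\sN_\tau|_E=\tau\rho,\qquad\symb\,\sN_\tau|_{\cO^2}=\rho\tau\,\symb,\qquad[\sN_\tau,\kappa_\sigma]=\kappa_{\tau\rho\sigma-\sigma\rho\tau}.
\]
\end{lem}

\begin{proof}
The derivation $\kappa_\tau^2$ kills all generators, so it is zero. Together with $Q^2=0$, this gives the commutation statements. We have $\sN_\tau f=\kappa_\tau Qf=0$ and $\sN_\tau e=\kappa_\tau Qe=\tau\rho e$. Since $\cO^3=\cO^1\cO^2$,
\begin{equation}\label{eq:kappa3}
\kappa_\tau(\cO^3)\subseteq E\wedge\tau(TM)\subseteq\ker\symb.
\end{equation}
Hence $\symb\sN_\tau D=\symb Q(\tau\symb D)=\rho\tau\symb D$ for $D\in\cO^2$. The last identity follows by evaluating both sides on generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Choose local frames $k_a$ of $K$, $s_i$ of $S$ and $b_\alpha$ of $B$. Then $\sN_\sigma k_a=0$, $\sN_\sigma s_i=s_i$ and $\sN_\sigma Qs_i=Qs_i$. Let $D_\alpha\in\cO^2$ have symbol $b_\alpha$. As $\kappa_\sigma D_\alpha=0$, the element $\sN_\sigma D_\alpha$ lies in $E\wedge S$ by \eqref{eq:kappa3}. On this bundle $\sN_\sigma$ has eigenvalues $1$ and $2$. After subtracting a section of $E\wedge S$ from $D_\alpha$, we may therefore assume $\sN_\sigma D_\alpha=0$.

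The symbols of the $Qs_i$ and $D_\alpha$ form a frame of $TM$. So $k_a,D_\alpha,s_i,Qs_i$ are free generators of $\cO$, and in these generators
\begin{equation}\label{eq:normalform}
\kappa_\sigma=\sum_is_i\frac{\partial}{\partial(Qs_i)},\qquad\sN_\sigma=\sum_i\Big(s_i\frac{\partial}{\partial s_i}+Qs_i\frac{\partial}{\partial(Qs_i)}\Big).
\end{equation}
This proves (1), and shows that $\cO_\sigma$ is freely generated by the $k_a$ and $D_\alpha$. Both summands are stable under $Q$, which commutes with $\sN_\sigma$. A splitting of $\symb\colon\cO^2_\sigma\to B$ and \eqref{eq:derived} give (2). Finally, $Qh_\sigma+h_\sigma Q$ equals $0$ on $\cO_\sigma$ and $-\id$ on $\cI_\sigma$. The side conditions follow from \eqref{eq:normalform}, and $\ker h_\sigma=\ker\kappa_\sigma$ is a subalgebra.
\end{proof}

By Section~\ref{sec:transfer}, $\cO_\sigma$ inherits a derived Poisson structure $\lambda^\sigma$ of degree $-2$. Its brackets are multidifferential operators.

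\begin{prop}\label{prop:CCX}
Let $E$ be regular. With the choices of Section~\ref{sec:regular}, define $\sigma(y+j(b))=\Psi(y)$. Then $\sigma$ is an everywhere minimal outer inverse, $\cO_\sigma(M)=C^\infty(\cM_E)$, and $(\phi_\sigma,\psi_\sigma,h_\sigma)$ is the contraction of \cite[Theorem 4.5]{CCX}.
\end{prop}

\begin{proof}
The first claim holds because $\rho\Psi(y)=y$. The derivation $\kappa_\sigma$ sends $y[-2]$ to $y[-1]$ and kills the dg subalgebra $C^\infty(\cM_E)$. So $\sN_\sigma$ kills this subalgebra, and comparing generators gives the second claim.

Since $\sN_\sigma$ fixes $y[-1]$ and $Q(y[-1])$, equation \eqref{eq:Qy} gives $\sN_\sigma(y[-2])=y[-2]+\iota_yC_\nabla$. Thus $\sN_\sigma=\mathsf W+\mathsf C$, where $\mathsf W$ counts the factors $y[-1]$ and $y[-2]$, and $\mathsf C$ is the derivation $y[-2]\mapsto\iota_yC_\nabla$. On the ideal generated by the $y[-1]$, which contains $\im\kappa_\sigma$, the map $\mathsf W$ is invertible. Therefore
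\[
h_\sigma=(1+\mathsf W^{-1}\mathsf C)^{-1}(-\mathsf W^{-1}\kappa_\sigma).
\]
The operators $\mathsf W^{-1}\mathsf C$ and $-\mathsf W^{-1}\kappa_\sigma$ are those denoted by $C_\nabla$ and $\rho^{-1}$ in \cite[Section 3.2]{CCX}, and this formula is the definition of the homotopy there. The homotopy determines the projection.
\end{proof}

\subsection{Independence of the choices}

\begin{thm}\label{thm:unique}
Let $\sigma_0$ and $\sigma_1$ be outer inverses defined near a subset $Z\subseteq M$ and minimal at each point of $Z$. The following hold over some open neighbourhood $U$ of $Z$.
\begin{enumerate}
\item There is a $C^\infty$-linear dg algebra automorphism $\Phi$ of $\cO|_U$ with $\Phi\kappa_{\sigma_0}\Phi^{-1}=\kappa_{\sigma_1}$. It carries the contraction of $\sigma_0$ to that of $\sigma_1$, and it fixes $\ker\rho$ pointwise.
\item The map $\phi_{\sigma_1}\psi_{\sigma_0}$ is the first Taylor coefficient of an isomorphism of derived Poisson algebras $(\cO_{\sigma_0},\lambda^{\sigma_0})\to(\cO_{\sigma_1},\lambda^{\sigma_1})$.
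\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) here and (2) in Appendix~\ref{app:poisson}. Along $Z$ we have $K_0=K_1=\ker\rho$ and $F_0=F_1=\im\rho$. So near $Z$ the bundles $S_1$ and $B_1$ are the graphs of maps $\alpha\colon S_0\to K_0$ and $\beta\colon B_0\to F_0$. For $t\in[0,1]$, let $S_t$ and $B_t$ be the graphs of $t\alpha$ and $t\beta$. The map $\rho\colon S_t\to TM/B_t$ is invertible over $Z\times[0,1]$, hence over $U\times[0,1]$ for some open $U\supseteq Z$. This gives a smooth path of outer inverses $\sigma_t$, all minimal along $Z$.

Write $p=\sigma_t\rho$ and $q=\rho\sigma_t$. Differentiating $\sigma_t\rho\sigma_t=\sigma_t$ gives $\dot\sigma_t=\dot\sigma_tq+p\dot\sigma_t$, and hence $p\dot\sigma_tq=0$. Put $\tau_t=\dot\sigma_tq-p\dot\sigma_t$. Then $\tau_tq-p\tau_t=\dot\sigma_t$, so Lemma~\ref{lem:cartan} gives
\[
\tfrac{d}{dt}\kappa_{\sigma_t}=[\sN_{\tau_t},\kappa_{\sigma_t}].
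\]
Define $\Phi_t$ by
\begin{equation}\label{eq:flow}
\dot\Phi_t=\sN_{\tau_t}\Phi_t,\qquad\Phi_0=\id.
\end{equation}
This is a linear equation in the fibres of each vector bundle $\cO^m$, so it has a solution on $[0,1]$. As $\sN_{\tau_t}$ is a derivation that kills $\ker\rho$, each $\Phi_t$ is an algebra automorphism fixing $\ker\rho$. Both $\Phi_t^{-1}Q\Phi_t$ and $\Phi_t^{-1}\kappa_{\sigma_t}\Phi_t$ have zero derivative in $t$. The contraction of $\sigma$ is built from $Q$ and $\kappa_\sigma$ alone, so $\Phi=\Phi_1$ is as required.
\end{proof}

The next corollary solves the problem in \cite[Remark 3.30]{CCX} and proves the conjecture in \cite[Remark 4.12]{CCX}.

\begin{cor}\label{cor:regular}
Let $E$ be regular, and make two sets of choices as in Section~\ref{sec:regular}, the second marked by hats. The two regular-to-naive contractions of \cite[Theorem 3.14]{CCX} are isomorphic. The two derived Poisson structures on $\cM_E$ are isomorphic. The first Taylor coefficient of this isomorphism is the map $\Delta^*=e^\gamma\circ\delta_L^*$ of \cite[Proposition 4.9]{CCX}, with $\gamma(b)=\phi_\sigma\psi_{\hat\sigma}(b)-b$.
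\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:CCX} and Theorem~\ref{thm:unique} with $Z=M$. The regular-to-naive contraction is the restriction of the full contraction to the dg subalgebra generated by $\cO^0$ and $\cO^1$, and $\Phi$ preserves this subalgebra. The algebra morphism $\phi_\sigma\psi_{\hat\sigma}$ is the identity on $C^\bullet(A_E)$; written in the two dissections, this identity is $\delta_L^*$. It sends $b\in\Gamma(B)$ to $b+\gamma(b)$ with $\gamma\in C^2(A_E;B^*)$. It commutes with $Q$, which gives $\widehat{d_T}-d_T=d_{\CE}\gamma$.
\end{proof}

\begin{rem}
In \cite{CCX}, $\gamma$ is only required to solve the last equation. The conjecture cannot hold for every solution. For $E=M\times\R^2$ with zero anchor and bracket one has $Q=0$, and every $\gamma$ is a solution. If the two sets of choices agree, $e^\gamma$ preserves the bracket $\{b,e\}$ only for $\gamma=0$.
\end{rem}

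\section{Minimal models and the standard cohomology}\label{sec:minimal}

\subsection{The minimal model of an arbitrary Courant algebroid}
Let $\cA$ be a sheaf of nonnegatively graded commutative dg algebras with $\cA^0=C^\infty_M$. Let $\cA^+$ be its part of positive degree, and let $\mathfrak m_x\subset C^\infty_{M,x}$ be the maximal ideal. The \emph{linear part} of $\cA$ at $x$ is the complex of vector spaces
\[
\LL_x\cA=\cA_x^+/(\mathfrak m_x\cA_x^++\cA_x^+\cA_x^+).
\]
For example, $\LL_x\cO$ is the complex $\rho_x\colon E_x\to T_xM$ in degrees $1$ and $2$.

\begin{defn}\label{def:minimal}
A \textbf{minimal model} of $E$ is such a sheaf $\cA$, together with a $C^\infty_M$-linear morphism of dg algebras $\phi\colon\cO\to\cA$, such that for every $x\in M$:
\begin{enumerate}
\item $\cA_x$ is a free graded commutative $C^\infty_{M,x}$-algebra on finitely many generators of positive degree;
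\item $\LL_x\cA$ has zero differential;
\item $\LL_x\phi\colon\LL_x\cO\to\LL_x\cA$ is a quasi-isomorphism.
\end{enumerate}
\end{defn}

Thus $\cA_x\cong C^\infty_{M,x}\otimes\wedge^\bullet\ker\rho_x\otimes\Sym^\bullet\coker\rho_x$ as a graded algebra. For a dg manifold, conditions (2) and (3) are the usual notions of minimality and quasi-isomorphism of $L_\infty$-algebroids. The definition assumes nothing about the cohomology of $\cA$. We write $M_r=\{x\in M:\rk\rho_x=r\}$; this need not be a submanifold.

\begin{thm}[Main Theorem]\label{thm:main}
Let $E$ be any Courant algebroid over $M$.
\begin{enumerate}
\item $E$ has a minimal model.
\item For every minimal model and every open set $U$, the map $\phi\colon\cO(U)\to\cA(U)$ is a surjective quasi-isomorphism. In particular $H^\bullet_{\st}(E)\cong H^\bullet(\cA(M))$ as graded algebras.
\item For every minimal model and every $r$, there is an outer inverse $\sigma$ near $M_r$, minimal along $M_r$, with $\ker\phi_x=\cI_{\sigma,x}$ for all $x\in M_r$. So $\cA|_{M_r}$ is the germ along $M_r$ of the $2$-shifted derived Poisson manifold $(\cO_\sigma,\lambda^\sigma)$. Up to isomorphism, this germ depends only on $E$.
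\item The following are equivalent:
\begin{enumerate}
\item $E$ is regular;
\item some minimal model is the sheaf of functions on a dg manifold;
\item all minimal models are isomorphic as dg ringed spaces.
\end{enumerate}
When they hold, every minimal model is isomorphic to $\cM_E$.
\end{enumerate}
\end{thm}

We first describe all minimal models in terms of the anchor. A \emph{complement} assigns to each $x\in M$ the germ at $x$ of a subbundle $S^x\subseteq E$ with $S^x_x\oplus\ker\rho_x=E_x$, subject to the following condition:
\begin{equation}\label{eq:nested}
\text{for all $y$ near $x$, the germ of $S^x$ at $y$ is contained in $S^y$.}
\end{equation}
This condition says that the germs at $x$ of sections of $S^x$, as $x$ varies, are the stalks $\cS_x$ of a subsheaf $\cS\subseteq E$. Let $\cI_\cS\subseteq\cO$ be the sheaf of ideals generated by $\cS$ and $Q\cS$.

\begin{lem}\label{lem:classification}
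For every complement $\cS$, the quotient $\cO/\cI_\cS$ is a minimal model. Every minimal model is of this form.
\end{lem}

\begin{proof}
Near $x$, the anchor is injective on $S^x$. So $S^x=\im\sigma$ for a local outer inverse $\sigma$, which is minimal at $x$. Then $\cI_{\cS,x}=\cI_{\sigma,x}$, and $(\cO/\cI_\cS)_x\cong\cO_{\sigma,x}$ is free by Theorem~\ref{thm:contraction}. The map $\LL_x\phi$ is the projection
\[
(S_x\xrightarrow{\ \cong\ }F_x)\oplus(K_x\xrightarrow{\ 0\ }B_x)\longrightarrow(K_x\xrightarrow{\ 0\ }B_x).
\]
This proves the first claim.

Conversely, let $\cA$ be a minimal model. The map $\LL_x\phi$ is onto, being a quasi-isomorphism to a complex with zero differential. By Nakayama's lemma and induction on the degree, $\phi_x$ is onto. Let $\cS$ be the kernel of $\phi$ in degree $1$. Since $\cA^1_x$ is free, $\cS_x$ is a direct summand of $\cO^1_x$, so it is given by the germ of a subbundle $S^x$. Condition (3) of Definition~\ref{def:minimal} gives $S^x_x\oplus\ker\rho_x=E_x$. Thus $\cS$ is a complement. In each degree, $(\cO/\cI_\cS)_x\to\cA_x$ is a surjection between free modules of the same finite rank, hence an isomorphism.
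\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Choose Euclidean metrics on $E$ and $TM$, unrelated to $g$, and let $\rho^\dagger$ be the adjoint of $\rho$. The eigenvalues $\mu_1\geqslant\mu_2\geqslant\cdots$ of $\rho^\dagger\rho$ are continuous functions on $M$. Put $\mu_0=\infty$, and $\mu_i=0$ for $i>\rk E$. The open set $U_r=\{\mu_r>\mu_{r+1}\}$ contains $M_r$. Over $U_r$, the eigenspaces of $\mu_1,\dots,\mu_r$ span a subbundle $S_r$. It is smooth, because the projection onto it is locally a contour integral of the resolvent.

For $x\in M_r$, let $S^x$ be the germ of $S_r$. Its fibre at $x$ is the Euclidean orthogonal complement of $\ker\rho_x$. If $y\in U_r\cap M_{r'}$, then $r'\geqslant r$, and $S_r\subseteq S_{r'}$ on $U_r\cap U_{r'}$. So \eqref{eq:nested} holds, and Lemma~\ref{lem:classification} gives a minimal model. We call it the \emph{spectral model}.

(2) By Lemma~\ref{lem:classification}, $\phi$ is onto and each stalk of its kernel has the form $\cI_{\sigma,x}$. These stalks are acyclic by Theorem~\ref{thm:contraction}. So $\ker\phi$ is an exact complex of fine sheaves, bounded below. Its complex of sections over $U$ is therefore exact, and $\cO(U)\to\cA(U)$ is onto.

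(3) If $x,y\in M_r$, the inclusion in \eqref{eq:nested} is an equality, because the ranks agree. So $x\mapsto S^x$ is a section over $M_r$ of the sheaf of germs of rank $r$ subbundles of $E$. All open subsets of $M$ are paracompact, so this section extends to a neighbourhood of $M_r$ \cite[Th\'eor\`eme II.3.3.1]{God}. We obtain a subbundle $S$, on which $\rho$ is injective after shrinking the neighbourhood. A subbundle of $TM$ complementary to $\rho(S)$ now defines $\sigma$. Uniqueness is Theorem~\ref{thm:unique} with $Z=M_r$.

(4) If $E$ is regular, then (b), (c) and the last assertion follow from (3) and Proposition~\ref{prop:CCX}. If (b) holds, the number $\dim\ker\rho_x$ of generators of degree $1$ is constant, so $E$ is regular. It remains to find two non-isomorphic minimal models when $E$ is not regular.

We first define an invariant. For a minimal model $\cA$, put $\cK=\cA^1$ and $\cB=\cA^2/\cA^1\cA^1$. The differential induces a $C^\infty_M$-linear map $\delta\colon\cK\to\cB$. Fix $x$, and choose sections near $x$ whose germs are bases of $\cK_x$ and $\cB_x$. Let $a$ be the rank of $\cK_x$, and let $D$ be a smooth matrix function representing $\delta_x$. For $y$ near $x$, the chosen sections define
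\[
W(y)=\ker(\R^a\to\cK_y/\mathfrak m_y\cK_y).
\]
Call $\cA$ \emph{tame at} $x$ if there is $\varepsilon>0$ such that
\[
|w-k|\geqslant\varepsilon|w|\qquad\text{for all $y$ near $x$, }w\in W(y),\ k\in\ker D(y).
\]
A change of bases moves $W(y)$ and $\ker D(y)$ by the same smooth invertible matrix function, defined near $x$. So tameness at all points is an invariant of the dg ringed space.

Consider the spectral model at $x\in M_r$. Take an orthonormal frame of the Euclidean orthogonal complement $S_r^\perp$ as a basis of $\cK_x$. Then $D$ represents $\rho\colon S_r^\perp\to TM/\rho(S_r)$. Since $\ker\rho_y\subseteq S_r^\perp$, we get
\begin{equation}\label{eq:tame}
\ker D(y)=\ker\rho_y,\qquad W(y)=S^y_y\cap S_r^\perp.
\end{equation}
These spaces are orthogonal. Hence the spectral model is tame at all points.

If $E$ is not regular, some point $x\in M_r$ lies in the closure of the open set $\{\rk\rho>r\}$. Every nonempty open set contains a ball on which the rank is constant. So there are disjoint open balls $V_i\subseteq U_r$, converging to $x$, on which $\rho$ has constant rank $r_i>r$. Choose $y_i\in V_i$ and unit vectors
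\[
w_i\in(S_{r_i}\cap S_r^\perp)_{y_i},\qquad k_i\in\ker\rho_{y_i}.
\]
The kernel is nonzero, because it contains the image of $\rho^*$, of dimension $r_i$. Choose a bundle map $\alpha_i\colon S_{r_i}\to\ker\rho$ with compact support in $V_i$, vanishing on $S_r$, and with $\alpha_i(w_i)=i\,k_i$. Over each $V_i$, replace $S_{r_i}$ by the graph of $\alpha_i$.

The result is again a complement. Indeed, \eqref{eq:nested} holds away from $x$ because the supports accumulate only at $x$, and it holds at $x$ because each graph contains $S_r$. The germ $S^x$ is unchanged, so \eqref{eq:tame} still applies. Now $w=w_i+i\,k_i$ lies in $W(y_i)$ and satisfies $|w-i\,k_i|=1$ and $|w|>i$. So the new minimal model is not tame at $x$.
\end{proof}

\begin{rem}
The brackets in (3) also glue only when $E$ is regular. One has $\lambda^\sigma_2(D,f)=\symb(D)f$ for $D\in\cO_\sigma^2$. A bracket on $\cA$ restricting to one of these along each $M_r$ would give a bundle map $TM\to\cB\to TM$ of rank $\dim M-\rk\rho_x$ at each $x$. This rank and $\rk\rho$ are both lower semicontinuous, so both would be constant.
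\end{rem}

\subsection{The spectral sequence}
Filter $\cO$ by the powers of the dg ideal $\cJ=\cO^+$. The filtration is finite in each degree, and
\[
\cJ^w/\cJ^{w+1}=\bigoplus_{k+l=w}\wedge^kE\otimes\Sym^lTM.
\]
On this quotient, $Q$ induces the Koszul differential $\delta$ of the anchor. This is the $C^\infty_M$-linear derivation with $\delta e=\rho(e)$ and $\delta|_{TM}=0$. To match the numbering of sheets in \cite{CCX}, we write $\sE_r^{k,l}$ for the term of filtration degree $k+l$ and total degree $k+2l$ on page $r+1$ of the spectral sequence of $\cO(M)$. We call $\sE_r$ the $r$-th sheet. Thus
\[
\sE_0=H\big(\Gamma(\wedge^\bullet E\otimes\Sym^\bullet TM),\delta\big),\qquad d_r\colon\sE_r^{k,l}\to\sE_r^{k+2r+1,\,l-r}.
\]
The row $(\sE_0^{\bullet,0},d_0)$ is the naive complex.

\begin{thm}\label{thm:ss}
Let $E$ be any Courant algebroid, and put $n=\max_x\dim\ker\rho_x$. The spectral sequence $\sE_r^{k,l}$ converges to $H^{k+2l}_{\st}(E)$, and it is computed by any minimal model. One has $\sE_0^{k,l}=0$ for $k>n$. Hence $d_r=0$ for $2r+1>n$, that is, $\sE_{\lceil n/2\rceil}=\sE_\infty$. If $E$ is regular, this is the Chevalley--Eilenberg-to-standard spectral sequence of \cite[Theorem 4.17]{CCX}.
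\end{thm}

\begin{proof}
Convergence follows from finiteness of the filtration. Filter a minimal model $\cA$ by the powers of $\cA^+$. By \eqref{eq:normalform}, the maps $\phi_\sigma$, $\psi_\sigma$ and $h_\sigma$ preserve the filtrations. So $\gr\phi$ is a quasi-isomorphism on stalks. It is a map of complexes of $C^\infty_M$-modules, so it is also a quasi-isomorphism on global sections. Thus $\phi$ induces an isomorphism on $\sE_r$ for all $r\geqslant0$.

The part of $\gr\cA$ of bidegree $(k,l)$ is $\wedge^k\cK\otimes\Sym^l\cB$, whose stalks vanish for $k>n$. In the regular case, the $w$-th power of $\cA^+$ in total degree $m$ is the sum of the $C^{m-2l,l}$ with $l\leqslant m-w$. This is the filtration of \cite{CCX} shifted by the total degree, and the shift moves the pages by one.
\end{proof}

The bound on the sheet cannot be lowered, even in the regular case, where $n=\rk A_E$.

\begin{thm}\label{thm:sharp}
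For every $n\geqslant3$ there is a generalized exact Courant algebroid over a closed manifold of dimension $n+3$, with $\rk A_E=n$, such that $d_r\neq0$ for all $1\leqslant r\leqslant(n-1)/2$.
\end{thm}

For regular $E$, write $C^{\leqslant l}=\bigoplus_{l'\leqslant l}C^{\bullet,l'}$. A homogeneous element $\xi\in C^{\leqslant l+r}$ with $Q\xi\in C^{\leqslant l}$ defines a class in $\sE_r^{\bullet,l+r}$. By the definition of the sheets,
\begin{equation}\label{eq:criterion}
d_r[\xi]=0\quad\Longrightarrow\quad Q\xi\in Q(C^{\leqslant l+r-1})+C^{\leqslant l-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $Y$ be a compact quotient of the three-dimensional Heisenberg group. It has a frame $X,u,v$ with $[X,u]=v$ and $v$ central, and these vector fields preserve a volume form. Put $M=Y\times\mathbb T^{n-1}\times S^1$, with angle $t$ on $S^1$. Let $F$ be spanned by $X$ and the coordinate fields of the torus, with dual frame $c,\theta^1,\dots,\theta^{n-1}$. Let $j(B)$ be spanned by $u$, $v$ and $b=\partial_t$. With $m=\lfloor(n-1)/2\rfloor$, put
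\[
\omega=\sum_{i=1}^m\theta^{2i-1}\theta^{2i},\qquad\omega_t=(\cos t)\,\omega,\qquad C=-(\sin t)\,c\,\omega.
\]
The form $C$ is leafwise closed. The frame of $F$ is parallel along $j(B)$, so \eqref{eq:dT} gives $d_Tu=d_Tv=0$ and $d_Tb=c\,\omega_t$. The Bott connection gives $d_{\CE}u=c\,v$ and $d_{\CE}v=d_{\CE}b=0$. The minimal model is therefore
\[
C^\infty(M)\otimes\wedge[c,\theta^i]\otimes\R[u,v,b],\qquad Q=d_F+c\,(v\,\partial_u+\omega_t\,\partial_b),
\]
where the leafwise differential $d_F$ acts only on the coefficients in $C^\infty(M)$.

Fix $1\leqslant r\leqslant m$. The element $vb-u\omega_t$ is closed. So the polynomial
\[
\xi=\frac{(vb-u\omega_t)^r-(-u\omega_t)^r}{v}\in C^{\leqslant2r-1}
\]
satisfies $Q\xi=-r\,c\,(-\omega_t)^ru^{r-1}\in C^{2r+1,r-1}$.

Suppose that $d_r[\xi]=0$, and apply \eqref{eq:criterion} with $l=r-1$. Set $t=0$, average all coefficients over $Y\times\mathbb T^{n-1}$, and keep the part of degree $r-1$ in $(u,v)$. This operation kills $C^{\leqslant r-2}$. It intertwines $Q$ with $c\,(T+T')$, where $T=v\partial_u$ and $T'=\omega\partial_b$. We obtain
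\[
\omega^ru^{r-1}=(T+T')\zeta
\]
for some $\zeta\in\wedge[\theta^i]\otimes\R[u,v,b]$ of degree $r-1$ in $(u,v)$ and of degree at most $r-1$ in $b$. The operators $T$ and $T'$ commute, and $T^r\zeta=(T')^r\zeta=0$. Applying $\sum_{i=0}^{r-1}T^{r-1-i}(-T')^i$ to both sides gives
\[
(r-1)!\,\omega^rv^{r-1}=\big(T^r-(-T')^r\big)\zeta=0.
\]
This is impossible, since $r\leqslant m$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Generalized exact Courant algebroids with split base}
Recall that $E$ has \emph{split base} if $M=L\times N$ and $\rho(E)=TL\times N$. For generalized exact Courant algebroids of this kind the optimal bound is slightly different.

\begin{thm}\label{thm:split}
Consider generalized exact Courant algebroids with split base $L\times N$, and put $n=\dim L$.
\begin{enumerate}
\item If $r\geqslant2$ and $2r+3>n$, then $d_r=0$.
\item For every $n\geqslant5$ there is one with $L$ closed and $N=S^1$ such that $d_r\neq0$ for all $1\leqslant r\leqslant(n-3)/2$.
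\end{enumerate}
\end{thm}

We need the following lemma, which is proved in Appendix~\ref{app:torus}.

\begin{lem}\label{lem:torus}
For every $m\geqslant1$ there is a closed oriented $3$-manifold $Y$ with a closed $1$-form $c$ and the following property. For each $1\leqslant r\leqslant m$ there are $1$-forms $\alpha_i$ and $\beta_i$, for $0\leqslant i<r$, such that
\[
d\alpha_i=c\,\alpha_{i-1},\qquad d\beta_i=c\,\beta_{i-1},\qquad\int_Yc\,\alpha_{r-1}\beta_0\neq0,
\]
where $\alpha_{-1}=\beta_{-1}=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Take $j(B)=TN$. Then $C^{k,l}$ consists of smooth families over $N$ of $k$-forms on $L$ with values in $\Sym^lTN$, and $d_{\CE}$ is the de Rham differential $d$ of $L$. In local coordinates $t_i$ on $N$, with $b_i=\partial_{t_i}$, equation \eqref{eq:dT} reads $d_T=-\sum_i(\partial_{t_i}C)\,\partial/\partial b_i$.

(1) There is a continuous linear operator $G$ of degree $-1$ on $\Omega(L)$ such that $\pi=\id-dG-Gd$ satisfies $\pi d=d\pi=0$. If $L$ is closed and orientable, we use Hodge theory, so that $\pi$ is the harmonic projection. In general, the \v{C}ech--de Rham homotopies of a locally finite good cover \cite[Sections 8 and 9]{BT} give a continuous homotopy equivalence of $\Omega(L)$ with the cochain complex of the nerve. On the latter, one transposes a linear splitting of the chain complex.

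The operators $G$ and $\pi$ act on smooth families. Replacing $C$ by the cohomologous form $\pi C$, we may assume $\pi C=C$. Then $\pi$ also fixes each $\partial_{t_i}C$. Let $r\geqslant2$.

A class in $\sE_r^{0,l}$ has a leading term $P\in\Gamma(N,\Sym^lTN)$ for which $d_TP$ is $d$-exact. Since $P$ is constant along $L$, we have $d_TP=\pi d_TP=0$. So $QP=0$, and $d_r$ vanishes on $\sE_r^{0,l}$.

Next we show that $d_r$ has zero image in $\sE_r^{n,l}$. If $L$ is noncompact or nonorientable, every $n$-form is exact. Then $\id=dG$ in degree $n$, and $\sE_1^{n,l}=0$. Otherwise, a value of $d_r$ is represented by $d_T\zeta$ with $\zeta\in C^{n-3,l+1}$. The forms $\partial_{t_i}C$ are harmonic, so $\int_Ld_T\zeta=\int_Ld_T\pi\zeta$. Thus $[d_T\zeta]=d_1[\pi\zeta]$ in $\sE_1^{n,l}$, and this class is zero on all later sheets.

So $d_r$ can be nonzero on $\sE_r^{k,l}$ only if $k\geqslant1$ and $k+2r+1\leqslant n-1$. This proves (1).

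(2) Put $m=\lfloor(n-3)/2\rfloor$ and $L=Y\times\mathbb T^{n-3}$, with $Y$ as in Lemma~\ref{lem:torus}. Let $\omega$ be a constant $2$-form of rank $2m$ on the torus. Put $\omega_t=(\cos t)\,\omega$ and $C=-(\sin t)\,c\,\omega$, so that $Q=d+c\,\omega_t\,\partial_b$. For $1\leqslant r\leqslant m$, a telescoping sum shows that
\[
\xi=\sum_{i=0}^{r-1}(-\omega_t)^i\alpha_i\frac{b^{r-i}}{(r-i)!}\qquad\text{satisfies}\qquad Q\xi=-c\,\alpha_{r-1}(-\omega_t)^r.
\]
Suppose that $d_r[\xi]=0$. Apply \eqref{eq:criterion} with $l=0$, and set $t=0$. We obtain forms $\zeta_0,\dots,\zeta_{r-1}$ of odd degree on $L$ such that, with $\zeta_r=0$,
\[
d\zeta_0+c\,\omega\,\zeta_1=c\,\alpha_{r-1}\omega^r,\qquad d\zeta_i+c\,\omega\,\zeta_{i+1}=0\quad(1\leqslant i<r).
\]
Choose a constant form $\eta$ on the torus for which $\omega^r\eta$ is a volume form. Put $I_i=\int_Lc\,\zeta_i\beta_{i-1}\omega^i\eta$, so that $I_0=I_r=0$. Multiply the $i$-th equation on the right by $\beta_i\omega^i\eta$ and integrate. By Stokes' theorem, its left side becomes $I_{i+1}-I_i$. Summing over $i$ gives
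\[
0=\int_Lc\,\alpha_{r-1}\beta_0\,\omega^r\eta,
\]
which contradicts Lemma~\ref{lem:torus}.
\end{proof}

\begin{rem}
The naive ideal spectral sequence of \cite{GG} comes from the powers of the ideal generated by $\ker\rho$. The contraction preserves this filtration, which on $C^\infty(\cM_E)$ is the filtration by $k$. So its differential of index $2r+1$ is our $d_r$. By Theorem~\ref{thm:split}(2), it does not degenerate at its fourth page in general, nor at any other fixed page. For split base and arbitrary $\mathcal G$, the least rank of $A_E$ that allows $d_r\neq0$ lies between $2r+1$ and $2r+3$. We have not determined it.
\end{rem}

\subsection{Logarithmic Courant algebroids}
Let $Z\subset M$ be a closed embedded hypersurface with normal bundle $\nu$. Let ${}^bTM$ be the bundle whose sections are the vector fields tangent to $Z$. We call $E$ \emph{logarithmic} if $\rho(\Gamma(E))=\Gamma({}^bTM)$. The rank of $\rho$ then drops by one along $Z$. A minimal model has one generator of degree $2$ at the points of $Z$ and none elsewhere.

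The anchor lifts to a surjection $E\to{}^bTM$. Its kernel $K$ is a vector bundle, equal to $\ker\rho$ off $Z$. By continuity, $K$ contains its $g$-orthogonal $K^\perp$, and we put $\mathcal G=K/K^\perp$. Choose $e\in\Gamma(E)$ whose anchor is, near $Z$, the Euler field of a tubular neighbourhood. Since $\rho(e)$ vanishes on $Z$, the operator $e\circ-$ induces a skew-symmetric endomorphism of $E|_Z$. It preserves $K$, so it induces a skew-symmetric endomorphism $R_e$ of $\mathcal G|_Z$.

We call $E$ \emph{nonresonant} if, for some such $e$ and at every point of $Z$, no subfamily of the eigenvalues of $R_e$ (listed with multiplicity) sums to a positive integer. This holds whenever the metric on $\mathcal G$ is definite, because the eigenvalues are then imaginary.

\begin{thm}\label{thm:log}
For a nonresonant logarithmic Courant algebroid, the inclusion of the naive complex induces an isomorphism $H^\bullet_{\mathrm{naive}}(E)\cong H^\bullet_{\st}(E)$.
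\end{thm}

\begin{proof}
Near a point of $Z$, take coordinates $x_1,\dots,x_m$ with $Z=\{x_1=0\}$ and $\rho(e)=x_1\partial_{x_1}$. Write $p_i=\partial_{x_i}$. The complex $(\gr\cO,\delta)$ is locally the tensor product of $\wedge^\bullet K$ with the Koszul complex of $p_2,\dots,p_m,x_1p_1$. This is a regular sequence in $C^\infty_M[p_1,\dots,p_m]$. Off $Z$ the same holds with $p_1$ in place of $x_1p_1$. Hence
\[
\sE_0^{k,0}=\Gamma(\wedge^kK),\qquad\sE_0^{k,l}=\Gamma(\wedge^kK|_Z\otimes\nu^{\otimes l})\quad(l\geqslant1).
\]
The derivation $\mathcal L_e=\{Qe,-\}$ is the commutator of $Q$ with $\{e,-\}$, and the latter maps $\cJ^w$ to $\cJ^{w-1}$. So $\mathcal L_e$ acts on the spectral sequence, and it acts by zero on $\sE_1$.

By \eqref{eq:derived}, $\mathcal L_e$ acts on $E$ by $e\circ-$ and on $TM$ by $[\rho(e),-]$. In particular it acts on $\nu$ by $-1$. It acts by zero on $(E/K)|_Z={}^bTM|_Z$, since $\rho(e)$ commutes with the frame $x_1\partial_{x_1},\partial_{x_2},\dots,\partial_{x_m}$. By duality it acts by zero on $K^\perp|_Z$. So for $l\geqslant1$, it acts on $\sE_0^{k,l}$ by a bundle endomorphism whose eigenvalues are sums of subfamilies of eigenvalues of $R_e$, minus $l$. This endomorphism is invertible by nonresonance.

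Thus $\mathcal L_e$ is an automorphism of the complex $(\sE_0^{\bullet,l},d_0)$ that induces zero in cohomology. It follows that $\sE_1^{\bullet,l}=0$ for $l\geqslant1$. Only the naive row remains.
\end{proof}

\begin{rem}
Nonresonance cannot be dropped. Let $A$ be the Lie algebroid over $\R$ with frame $e,f$, bracket $[e,f]=f$, and anchor $e\mapsto x\partial_x$, $f\mapsto0$. For $E=A\oplus A^*$, the element $f\otimes\partial_x\in\sE_0^{1,1}$ is $d_0$-closed and not $d_0$-exact. It survives because $K$ has rank $3$. So $H^3_{\mathrm{naive}}(E)\to H^3_{\st}(E)$ is not onto.
\end{rem}

\appendix

\section{Proof of Theorem~\ref{thm:unique}(2)}\label{app:poisson}

We keep $\sigma_t$, $\tau_t$ and $\Phi_t$ from the proof of part (1). Write $(\phi_t,\psi_t,h_t)$ for the contraction of $\sigma_t$, and put $\chi_t=\phi_t\psi_0\colon\cO_{\sigma_0}\to\cO_{\sigma_t}$. On generators, $\chi_t$ induces the projection $K_0\to K_t$ along $S_t$ and the projection $B_0\to B_t$ along $F_t$. Both are invertible over $Z$. After shrinking $U$, the map $\chi_t$ is therefore an isomorphism of dg algebras for all $t\in I=[0,1]$.

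\emph{Step 1: transfer with a parameter.} Let $\tilde A$ consist of the expressions $a(t)+dt\,a'(t)$, where $a$ and $a'$ are smooth families in $\cO(U)$. Give it the differential $\tilde Q=Q+dt\,\partial_t$ and the $\Omega(I)$-bilinear Poisson bracket. Define the dg algebra $\tilde A_0$ in the same way from $A_0=\cO_{\sigma_0}(U)$. The maps $\phi_0,\psi_0,h_0$ extend $\Omega(I)$-linearly to a multiplicative contraction of $\tilde A$ onto $\tilde A_0$.

The map $\tilde\Phi=(\id+dt\,\kappa_{\tau_t})\Phi_t$ is an $\Omega(I)$-linear algebra automorphism of $\tilde A$. By \eqref{eq:flow},
\[
\tilde Q\tilde\Phi-\tilde\Phi\tilde Q=dt\,(\dot\Phi_t-\sN_{\tau_t}\Phi_t)=0.
\]
The dg algebra endomorphism $\Upsilon=\phi_0\tilde\Phi^{-1}\psi_0$ of $\tilde A_0$ equals $\Phi_t^{-1}\chi_t$ modulo $dt$, so it is invertible. Hence
\[
\big(\Upsilon^{-1}\phi_0\tilde\Phi^{-1},\ \tilde\Phi\psi_0\Upsilon,\ \tilde\Phi h_0\tilde\Phi^{-1}\big)
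\]
is an $\Omega(I)$-linear multiplicative contraction. Modulo $dt$ it equals $(\chi_t^{-1}\phi_t,\psi_t\chi_t,h_t)$.

Transfer the Poisson bracket along this contraction. The unary bracket is $\tilde Q$. For $n\geqslant2$, the tree formula shows that the $n$-th bracket has the form $\lambda_n^t+dt\,\xi_n^t$. Here $\lambda_n^t$ and $\xi_n^t$ are multiderivations of $A_0$ depending smoothly on $t$, and $\lambda^t$ is the pullback of $\lambda^{\sigma_t}$ by $\chi_t$.

\emph{Step 2: integration.} Let $\Lambda_t$ and $\Xi_t$ be the coderivations of the reduced symmetric coalgebra on $A_0[3]$ with Taylor coefficients $(Q,\lambda_2^t,\dots)$ and $(0,\xi_2^t,\dots)$. They have degrees $1$ and $0$. The $dt$-component of the $L_\infty$-relation $(dt\,\partial_t+\Lambda_t+dt\,\Xi_t)^2=0$ is
\[
\dot\Lambda_t=\Lambda_t\Xi_t-\Xi_t\Lambda_t.
\]
Here and below, derivatives are taken on Taylor coefficients. Define coalgebra automorphisms $\mathsf F_t=(f_n^t)_{n\geqslant1}$ by $\dot{\mathsf F}_t=-\Xi_t\mathsf F_t$ and $\mathsf F_0=\id$. Since $\Xi_t$ has no linear term, $f_1^t=\id$, and each $f^t_n$ is obtained from the previous ones by one integration in $t$. In particular the $f_n^t$ are multidifferential operators.

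The difference $\mathsf D_t=\Lambda_t\mathsf F_t-\mathsf F_t\Lambda_0$ satisfies $\dot{\mathsf D}_t=-\Xi_t\mathsf D_t$ and $\mathsf D_0=0$. It vanishes by induction on the number of arguments. So $\mathsf F_t$ is an $L_\infty$-isomorphism from $\lambda^0$ to $\lambda^t$.

\emph{Step 3: compatibility with products.} This is a time-dependent form of an argument in \cite[Section 2.2]{BCSX}, phrased with nonlinear maps as in \cite{Vor}. Fix homogeneous $x_1,\dots,x_n\in A_0$. Adjoin graded commuting parameters $\epsilon_i$ of degree $3-|x_i|$ with $\epsilon_i^2=0$, and put
\[
a=\sum_i\epsilon_ix_i,\qquad a_t=\sum_{k\geqslant1}\frac1{k!}f^t_k(a,\dots,a),\qquad G_t=\sum_{k\geqslant0}\frac1{k!}f^t_{k+1}(a,\dots,a,-).
\]
The equation for $\mathsf F_t$ gives
\[
\dot G_t=-X_tG_t,\qquad X_t=\sum_{k\geqslant1}\frac1{k!}\xi^t_{k+1}(a_t,\dots,a_t,-).
\]
The operator $X_t$ is a derivation of degree $0$ that raises the order in the $\epsilon_i$. So $e_t=G_t(yz)-G_t(y)G_t(z)$ satisfies $\dot e_t=-X_te_t$ and $e_0=0$. It vanishes by induction on that order. Its coefficient of $\epsilon_1\cdots\epsilon_n$ is the identity \eqref{eq:morphism}. The same argument, with time reversed, applies to $\mathsf F_1^{-1}$.

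Thus $\chi_1\circ\mathsf F_1$ is an isomorphism of derived Poisson algebras with first Taylor coefficient $\chi_1=\phi_{\sigma_1}\psi_{\sigma_0}$. \qed

\section{Proof of Lemma~\ref{lem:torus}}\label{app:torus}

We use a mapping torus with unipotent monodromy, as in \cite{FGM,Paj}. Let $\Sigma$ be a closed oriented surface of genus $m(m+1)/2$. Write $H^1(\Sigma;\Z)=V\oplus V^*$, with the standard intersection form $(-,-)$. Take a unipotent automorphism of $V$ with Jordan blocks of sizes $1,\dots,m$, and let it act dually on $V^*$. Every integral symplectic matrix is induced by an orientation-preserving diffeomorphism \cite[Theorem 6.4]{FM}. So this automorphism equals $\varphi^*$ for some $\varphi$, and we may assume that $\varphi$ fixes a point $p_0$. Put $\ell=\log\varphi^*$. It is skew for the intersection form.

Let $Y$ be the quotient of $\R\times\Sigma$ by $(s,p)\mapsto(s-1,\varphi(p))$, and put $c=ds$. Choose a linear map $\iota$ assigning a closed representative to each class in $H^1(\Sigma;\R)$. Choose $\chi\in C_c^\infty(\R)$ with $\sum_k\chi(s-k)=1$. For $w\in H^1(\Sigma;\R)$, put
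\[
a_s(w)=\sum_{k\in\Z}\chi(s-k)\,(\varphi^*)^k\iota\big(e^{(s-k)\ell}w\big).
\]
This closed form represents $e^{s\ell}w$, and $a_{s+1}=\varphi^*a_s$. So $\partial_sa_s(w)-a_s(\ell w)=df_s(w)$ for a unique function $f_s(w)$ vanishing at $p_0$. It is smooth in $s$, and $f_{s+1}=\varphi^*f_s$ by uniqueness. Hence $a(w)=a_s(w)+f_s(w)\,ds$ is a $1$-form on $Y$. It satisfies
\[
d\,a(w)=c\,a(\ell w),\qquad\int_Yc\,a(w)\,a(w')=\int_0^1(e^{s\ell}w,e^{s\ell}w')\,ds=(w,w').
\]
Choose $w$ in the block of size $r$ and $w'$ in the dual block with $(w,\ell^{r-1}w')\neq0$. Then $\ell^rw=\ell^rw'=0$. The forms $\alpha_i=a(\ell^{r-1-i}w)$ and $\beta_i=a(\ell^{r-1-i}w')$ have the required properties. \qed

\end{document}
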